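\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newenvironment{pa}{\par\medskip\refstepcounter{thm}\noindent\textbf{\thethm.}\ \ignorespaces}{\par\medskip}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\gal}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rN}{\mathrm{N}}
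\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aso}{Aso}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}

\title{Power Maps and Character Fields of Classical Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Classical groups, character fields, Galois automorphisms, power maps, Lusztig restriction}

\begin{document}

\begin{abstract}
Schaeffer Fry and Taylor have described how Galois, field and graph automorphisms act on the irreducible characters of finite symplectic and special orthogonal groups in odd characteristic. We give a short proof of their main theorems, in a corrected form. It rests on the classification of conjugacy classes and on evaluating a character through its Lusztig restriction, and it needs no generalised Gelfand--Graev characters, Harish-Chandra series or Hecke algebras. Three assertions in those theorems are false as stated. We give counterexamples and prove exact replacements, obtaining the character field of every irreducible character.
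\end{abstract}

\maketitle

\section{Introduction}

\begin{pa}
Let $G=\bG^F$, where $\bG$ is $\Sp(V)$ or $\SO(V)$, defined over a field $\FF_q$ of odd characteristic $p$. The set $\Irr(G)$ is permuted by $\Aut(G)$ and by $\gal=\Gal(\overline{\Q}/\Q)$, and the second action determines the character fields $\Q(\chi)$. Both actions enter the inductive conditions for the McKay--Navarro conjecture; see \cite{PS26,Ruh26} for recent work in type $\mathrm{C}$. Lusztig's parametrisation identifies a character only up to the diagonal automorphism $\delta$. The difficulty is therefore to decide whether an automorphism preserving a pair $\{\chi,\chi^\delta\}$ fixes or exchanges its members. This problem was treated by Schaeffer Fry and Taylor \cite{SFT}, building on \cite{Tay18}. Here we solve it by comparing character values directly.

To state the results we recall the parametrisation, leaving details to Section~\ref{sec:labels}. Let $\bG^\star$ be the dual group. Each $\chi$ in a rational Lusztig series $\cE(G,s)$ has a \emph{label} $(s,\psi)$, unique up to $G^\star$-conjugacy, where $\psi$ is a unipotent character of $\rC^\circ_{\bG^\star}(s)^F$. We write $\psi=\psi_1\boxtimes\psi_+\boxtimes\psi_-$, where $\psi_\pm$ is a character of the classical group on the $(\pm1)$-eigenspace of $s$. We call $\psi_\pm$ \emph{degenerate} if it is not invariant under the full isometry group of that eigenspace. The quasi-isolated series are those with $s^2=1$. Let $F_p$ and $\gamma$ be the field and graph automorphisms of \ref{pa:setup}, and put $\omega=(-1)^{(p-1)/2}$. Our four theorems correspond, in order, to Theorems A--D in the arXiv version of \cite{SFT}.
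\end{pa}

\begin{mthm}\label{thm:A}
Let $\bG=\SO(V)$ and let $\chi\in\Irr(G)$ have label $(s,\psi)$ with $s^2=1$. Then:
\begin{enumerate}
\item $\Q(\chi)=\Q$,
\item $\chi^{F_p}=\chi$,
\item if $\chi^\delta\neq\chi$ then $\chi^\gamma=\chi$. More precisely, suppose $\dim(V)$ is even and $s\neq\pm1$. Then $\chi^\delta\neq\chi$ if and only if neither of $\psi_+,\psi_-$ is degenerate, and $\chi^\gamma\neq\chi$ if and only if both are.
\end{enumerate}
\end{mthm}

\begin{pa}
Parts (i) and (ii) are as in \cite{SFT}. For even $\dim(V)$ and $s\neq\pm1$, that paper also asserts the converse of the implication in (iii). The converse fails precisely when just one of $\psi_\pm$ is degenerate, which already happens in $\SO_6^+(q)$; see Example~\ref{ex:five}. Degenerate characters also affect the symplectic case.
\end{pa}

\begin{mthm}\label{thm:B}
Let $\bG=\Sp(V)$ and let $\chi\in\Irr(G)$ have label $(s,\psi)$ with $s^2=1$.
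\begin{enumerate}
\item If $q$ is a square, or $s=1$, or $\psi_-$ is degenerate, then $\Q(\chi)=\Q$.
\item In all other cases $\Q(\chi)=\Q(\sqrt{\omega p})$.
\end{enumerate}
\end{mthm}

\begin{pa}
The third alternative in (i) is missing from \cite[Thm.~B]{SFT}. Example~\ref{ex:five} shows that it is needed for $\Sp_4(q)$.

Now let $s$ have arbitrary order $d$ and let $\zeta_d$ be a primitive $d$th root of unity. Let $\gal_{s,\psi}$ consist of those $\sigma\in\gal$ for which $(s^k,\psi)$ is $G^\star$-conjugate to $(s,\psi)$, where $\zeta_d^\sigma=\zeta_d^k$. We denote its fixed field by $\Q_{s,\psi}\subseteq\Q(\zeta_d)$.
\end{pa}

\begin{mthm}\label{thm:C}
Let $\chi\in\Irr(G)$ have label $(s,\psi)$.
\begin{enumerate}
\item If $\bG=\SO(V)$, then $\Q(\chi)=\Q_{s,\psi}$.
\item If $\bG=\Sp(V)$, then:
\begin{itemize}
\item $\Q(\chi)=\Q_{s,\psi}$ if $q$ is a square, or $s$ has no eigenvalue $-1$, or $\psi_-$ is degenerate;
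\item $\Q(\chi)=\Q_{s,\psi}(\sqrt{\omega p})\neq\Q_{s,\psi}$ in all other cases.
\end{itemize}
\end{enumerate}
\end{mthm}

\begin{pa}
In \cite[Thm.~C]{SFT} the degenerate case is again absent, and $\Q_{s,\psi}$ is replaced by the fixed field $\Q_s$ of the stabiliser of $\cE(G,s)$. The two fields agree if, for instance, $s^2=1$ or $\psi$ is trivial. In general they differ, because an element conjugating $s^k$ to $s$ may move $\psi$; see Example~\ref{ex:root5}. Since Theorems~\ref{thm:A}--\ref{thm:C} give the answer for every character concerned, they include all the cases in which the original statements are true.

The last main theorem of \cite{SFT} holds as stated, and we recover it in a slightly stronger form. Put $\Inn(\bG,F)=\Inn(G)\langle\delta\rangle$ and $\Gamma(\bG,F)=\langle F_p,\gamma\rangle$, and let $\Aso(\bG,F)\leqslant\Aut(G)$ be the product of these groups, which is semidirect.
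\end{pa}

\begin{mthm}\label{thm:D}
Let $\bG$ be $\Sp(V)$ or $\SO(V)$.
\begin{enumerate}
\item Suppose $\bG=\SO(V)$, $\dim(V)$ is even, and the dual graph automorphism $\gamma^\star$ fixes $s$. Then Jordan decompositions $J:\cE(G,s)\to\cE(\rC_{G^\star}(s),1)$ exist, and each of them satisfies $J(\chi^\gamma)=J(\chi)^{\gamma^\star}$ for all $\chi$.
\item For all $\chi\in\Irr(G)$ we have $\Aso(\bG,F)_\chi=\Inn(\bG,F)_\chi\rtimes\Gamma(\bG,F)_\chi$.
\end{enumerate}
\end{mthm}

\begin{pa}
The argument of \cite{SFT} begins with cuspidal characters. It computes their wave front sets and separates them by generalised Gelfand--Graev characters, which are extended for this purpose to disconnected groups. It then follows the action through the Howlett--Lehrer parametrisation of each Harish-Chandra series. The recent work of Ruhstorfer on extensions by field automorphisms \cite{Ruh26}, and of Arote--Mishra on a pinned Jordan decomposition \cite{AM26}, also proceeds from cuspidal characters by Harish-Chandra theory.

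We start instead from the identity $\chi^\sigma(tu)=\chi(t^ku^k)$, where $tu$ is a Jordan decomposition in $G$ and $\sigma$ acts on the relevant roots of unity as the $k$th power. By linear algebra, $tu^k$ is conjugate to $tu$ or to $\delta(tu)$, and $F_p(tu)$ is conjugate to $t^pu$. For the semisimple part, note that $k$ is odd, so $t^k=z^2t$ with $z$ central in a Levi subgroup containing $\rC_{\bG}(t)$. We may compute $\chi(t^ku)$ by Lusztig restriction to this subgroup. When $s^2=1$, every central character that occurs has order at most $2$, so $\chi(t^ku)=\chi(tu)$. This proves (i) and (ii) of Theorem~\ref{thm:A} without any parametrisation of the series.
\end{pa}

\begin{pa}
Several ingredients come from earlier work. The conjugacy of $tu^k$ and $tu$ in special orthogonal groups is a case of the strong rationality studied by Tiep--Zalesski \cite{TZ04}, who also applied it to character fields. For unipotent elements of symplectic groups see \cite[\S9]{SFT}. Ruhstorfer \cite{Ruh21} compared Galois automorphisms with field and diagonal automorphisms on characters of $p'$-degree. L\"ubeck--Malle \cite{LM16} used Lusztig restriction to evaluate unipotent characters of classical groups. Our reduction to quasi-isolated series follows the strategy of \cite{Tay18} and \cite[\S16]{SFT}.

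The Galois action on labels is due to Srinivasan--Vinroot \cite{SV20} for connected centre and to Schaeffer Fry--Taylor--Vinroot \cite{SFTV} for connected centralisers. Pan \cite{Pan} determined how far a character of a classical group is specified by its uniform projection, and Lemma~\ref{lem:labels} is a variant of these results. The symplectic case of Theorem~\ref{thm:D}(ii) is due to Cabanes--Sp\"ath \cite{CS17} and Taylor \cite{Tay18}. Our proofs use no result from \cite{SFT}. The standard results they rely on are stated in \ref{thm:wall}, \ref{pa:lusztig}, \ref{thm:jordan} and \ref{pa:unipotent}.
\end{pa}

\subsection*{Structure of the Paper}
\begin{pa}
Section~\ref{sec:groups} fixes the groups and their automorphisms. Section~\ref{sec:power} treats power maps on conjugacy classes, and Section~\ref{sec:qi} the quasi-isolated series. In Section~\ref{sec:red} we pass to arbitrary series. Labels appear only in Section~\ref{sec:labels}, where they turn these results into the statements above. The counterexamples are in Section~\ref{sec:ex}.
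\end{pa}

\subsection*{Notation}
\begin{pa}\label{pa:notation}
Algebraic groups are defined over $\FF=\overline{\FF}_p$ and written in bold. The same letter in italics denotes the group of $F$-fixed points, and $F$ also denotes the Frobenius endomorphism of a dual group. The expression $g=tu$ always means the Jordan decomposition, with $t$ semisimple. For $\tau\in\Aut(G)$ we put $\chi^\tau=\chi\circ\tau$.

For $\sigma\in\gal$, let $k_\sigma$ be a positive integer with $\xi^\sigma=\xi^{k_\sigma}$ for all $2p|G|$th roots of unity $\xi$. Then $k_\sigma$ is coprime to $2p|G|$ and $\chi^\sigma(g)=\chi(g^{k_\sigma})$. Let $\gal_p\leqslant\gal$ be the subgroup fixing all roots of unity of $p'$-order, and $\gal_{p'}$ the subgroup fixing all those of $p$-power order. Then $\gal=\gal_{p'}\gal_p$. With $k=k_\sigma$, we have $g^k=tu^k$ if $\sigma\in\gal_p$ and $g^k=t^ku$ if $\sigma\in\gal_{p'}$. We fix $\sigma_0\in\gal_{p'}$ raising each root of unity of $p'$-order to its $p$th power.
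\end{pa}

\section{Classical Groups}\label{sec:groups}

\begin{pa}\label{pa:setup}
Let $V$ be an $\FF$-space of dimension $2n$ or $2n+1$, where $n\geqslant1$, with a non-degenerate alternating or symmetric form $\cB$. Let $\bI=\bI(V)$ be its isometry group and $\bG=\bI^\circ$. Choose a basis of mutually orthogonal hyperbolic pairs $(v_i,v_{-i})$, for $1\leqslant i\leqslant n$, completed in odd dimension by an orthogonal vector $v_0$ with $\cB(v_0,v_0)=1$.

Let $\phi:V\to V$ raise coordinates to the $p$th power. In the even-dimensional orthogonal case let $r$ be the reflection exchanging $v_n$ and $v_{-n}$, and otherwise let $r=1$. The commuting maps $F_p$ and $\gamma$ are conjugation by $\phi$ and $r$. If $q=p^a$, then $F$ denotes $\phi^a$ or $\phi^ar$, and also conjugation by this map. The $\FF_q$-space $V^F$ is stable under $\phi$ and $r$, and $I$ is its isometry group. When $\dim(V)$ is even we have $I=G\langle r\rangle$.
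\end{pa}

\begin{pa}\label{pa:delta}
If $\dim(V)$ is odd, put $\delta=1$. Otherwise the Lang--Steinberg theorem gives $x\in\bG$ with $F(x)=-x$, and we define $\delta\in\Aut(G)$ by $\delta(g)=xgx^{-1}$. Modulo inner automorphisms, $\delta$ is independent of $x$, has order at most $2$, and commutes with $F_p$ and $\gamma$. If $c\in\FF_q$ is a non-square, then $\sqrt{c}\,x$ is $F$-fixed. Hence $\delta$ is also conjugation by a similitude of $V^F$ with multiplier $c$.

For $\sigma\in\gal$ we set
\[
\delta_\sigma=\begin{cases}
\delta&\text{if $\bG=\Sp(V)$ and $k_\sigma$ is not a square in $\FF_q$},\\
1&\text{otherwise}.
\end{cases}
\]
By the quadratic Gauss sum, $k_\sigma$ is a non-square in $\FF_q$ exactly when $q$ is not a square and $\sigma$ moves $\sqrt{\omega p}$. In particular $\delta_\sigma$ depends only on the coset $\gal_{p'}\sigma$.
\end{pa}

\subsection*{Conjugacy Classes}
\begin{pa}
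Call a pair $(e,j)$, with $e=\pm1$ and $j\geqslant1$, \emph{admissible} if $j$ is odd and $\cB$ is symmetric, or $j$ is even and $\cB$ is alternating. For $g\in I$ the operator $g-g^{-1}$ is skew-adjoint, so each admissible pair gives a symmetric form
\[
b^g_{e,j}(v,v')=\cB\big((g-g^{-1})^{j-1}v,\,v'\big)\qquad\text{on}\qquad V^F\cap\Ker(g-e)^j.
\]
Its rank is the number of Jordan blocks of $g$ of \emph{type} $(e,j)$, that is, with eigenvalue $e$ and size $j$. By its discriminant we mean that of its quotient by the radical, taken in $\FF_q^\times$ modulo squares. For the following classical result see \cite[\S2.6]{Wal63}, \cite[\S3]{Mil69} and \cite[Ch.~IV, \S2]{SS70}.
\end{pa}

\begin{thm}[Wall, Milnor, Springer--Steinberg]\label{thm:wall}\leavevmode
\begin{enumerate}
\item Elements of $\bI$ with the same Jordan normal form are conjugate in $\bI$.
\item Elements $g,h\in I$ with the same Jordan normal form are conjugate in $I$ if and only if $b^g_{e,j}$ and $b^h_{e,j}$ have the same discriminant for every admissible $(e,j)$.
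\item If $e=\pm1$ and $(e,j)$ is not admissible, then each $g\in\bI$ has an even number of blocks of type $(e,j)$. If $g$ has no block of admissible type, then $\rC_{\bI}(g)$ is connected.
\end{enumerate}
\end{thm}

\section{Power Maps and Conjugacy Classes}\label{sec:power}

We first deal with the difference between conjugacy in $I$ and in $G$. When $\dim(V)=2n$, let $\bM\cong\GL_n$ be the stabiliser in $\bG$ of both $\langle v_1,\dots,v_n\rangle$ and $\langle v_{-1},\dots,v_{-n}\rangle$.

\begin{lem}\label{lem:cases}
Each $g\in G$ satisfies one of the following:
\begin{enumerate}[label={\normalfont(\alph*)}]
\item $I=G\,\rC_I(g)$,
\item $\dim(V)$ is even, $\rC_{\bG}(g)$ is connected, and $g$ is $\bG$-conjugate into $\bM$ or $\gamma(\bM)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\cB$ is alternating then $I=G$, so assume it is symmetric. Suppose $g$ has a block of admissible type $(e,j)$, and choose $v$ with $b^g_{e,j}(v,v)\neq0$. Put $N=g-g^{-1}$. The number $\cB(N^iv,N^{i'}v)$ is zero for $i+i'\geqslant j$ and non-zero for $i+i'=j-1$. Hence $v,Nv,\dots,N^{j-1}v$ span a non-degenerate subspace $W\subseteq V^F$ of odd dimension $j$. It lies in $\FF_q[g]v$, which has dimension at most $j$, so $W$ is $g$-stable. The map acting as $-1$ on $W$ and as $1$ on $W^\perp$ lies in $\rC_I(g)$ and has determinant $-1$. This gives (a).

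Now suppose there is no such block. By Theorem~\ref{thm:wall}(iii) the centraliser is connected, and the blocks with eigenvalue $\pm1$ come in equal pairs. The remaining blocks come in pairs of equal size with inverse eigenvalues. So $\dim(V)$ is even and $g$ has the Jordan normal form of an element of $\bM$. As $\bI=\bG\langle r\rangle$, Theorem~\ref{thm:wall}(i) gives (b).
\end{proof}

\begin{prop}\label{prop:classes}
Let $g=tu\in G$ and let $k>0$ be coprime to $p$. Write $\sim$ for conjugacy in $G$.
\begin{enumerate}
\item If $\bG=\Sp(V)$ and $k$ is not a square in $\FF_q$, then $tu^k\sim\delta(g)$. Otherwise $tu^k\sim g$.
\item $F_p(g)\sim t^pu$.
\item $\gamma(g)\sim g$ or $\delta(g)\sim g$.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $t^pu$ has the same centraliser as $g$. Suppose first that (a) of Lemma~\ref{lem:cases} holds. Then the $I$-classes of $g$ and $t^pu$ are single $G$-classes. This gives $\gamma(g)\sim g$, and allows us to prove (i) and (ii) using Theorem~\ref{thm:wall}(ii).

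Let $h=tu^k$. It has the same Jordan normal form as $g$, and $\Ker(h-e)^j=\Ker(g-e)^j$. On this space $t$ acts as $e$, so
\[
h-h^{-1}=(u^{k-1}+u^{k-3}+\cdots+u^{1-k})(g-g^{-1}).
\]
For $v$ in this space, the vector $(g-g^{-1})^{j-1}v$ is fixed by $u$. Therefore
\[
b^h_{e,j}=k^{j-1}\,b^g_{e,j}.
\]
If $\cB$ is symmetric, or $k$ is a square in $\FF_q$, then $k^{j-1}$ is a square for every admissible $(e,j)$, so $h\sim g$. Otherwise $k^{j-1}$ equals $k$ modulo squares. By \ref{pa:delta} we have $\delta(g)=ygy^{-1}$ for a similitude $y$ of $V^F$ with multiplier $k$. Then $b^{\delta(g)}_{e,j}(yv,yv')=k\,b^g_{e,j}(v,v')$, so $h\sim\delta(g)$.

The Jordan normal forms of $F_p(g)$ and $t^pu$ are both obtained from that of $g$ by raising the eigenvalues to the $p$th power. Moreover
\[
b^{F_p(g)}_{e,j}(\phi v,\phi v')=b^g_{e,j}(v,v')^p\qquad\text{and}\qquad b^{t^pu}_{e,j}=b^g_{e,j}.
\]
As $p$ is odd the discriminants agree, which proves (ii).

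Now suppose (b) holds. By the Lang--Steinberg theorem, an element of $G$ that is $\bG$-conjugate to $g$, or to $t^pu$, is $G$-conjugate to it. This gives $\delta(g)\sim g$, and reduces (i) and (ii) to conjugacy in $\bG$. For that we may replace $g$ by a $\bG$-conjugate in $\bM$ or $\gamma(\bM)$. Each of these groups is a copy of $\GL_n$ on which $F_p$ acts entrywise. In $\GL_n$, comparing Jordan normal forms shows that $tu^k$ is conjugate to $g$ and $F_p(g)$ to $t^pu$.
\end{proof}

\begin{cor}\label{cor:chars}
For every $\chi\in\Irr(G)$ the following hold:
\begin{enumerate}
\item $\chi^\sigma=\chi^{\delta_\sigma}$ for all $\sigma\in\gal_p$,
\item $\chi^{F_p}=\chi^{\sigma_0}$,
\item $\chi^\gamma=\chi$ or $\chi^\delta=\chi$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii) follow from \ref{pa:notation} and Proposition~\ref{prop:classes}. The class function $f=\chi-\chi^\gamma-\chi^\delta+\chi^{\gamma\delta}$ satisfies $f^\gamma=f^\delta=-f$, so it is zero by Proposition~\ref{prop:classes}(iii). Hence $\chi$ is a constituent of $\chi^\gamma+\chi^\delta$.
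\end{proof}

\section{Galois Automorphisms and Quasi-Isolated Series}\label{sec:qi}

\begin{pa}\label{pa:lusztig}
Let $\bL$ be an $F$-stable Levi subgroup of a parabolic subgroup of $\bG$, with dual $\bL^\star\leqslant\bG^\star$. The parabolic subgroup need not be $F$-stable. As $q>2$, Lusztig induction $R_{\bL}^{\bG}$ and restriction ${}^*R_{\bL}^{\bG}$ do not depend on it \cite{BM11}. From their definition by integral Lefschetz numbers, they commute with $\gal$ and with those automorphisms of the algebraic group $\bG$ that commute with $F$.

In particular $R_{\bT}^{\bG}(\theta)^\sigma=R_{\bT}^{\bG}(\theta^{k_\sigma})$, so $\cE(G,s)^\sigma=\cE(G,s^{k_\sigma})$. The element $x$ of \ref{pa:delta} can be chosen in any $F$-stable maximal torus, so $\delta$ fixes each $R_{\bT}^{\bG}(\theta)$ and hence each series. These remarks apply equally to $\bL$. We also need the following standard facts.
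\begin{enumerate}[label={\normalfont(L\arabic*)}]
\item If $g=tu\in L$ and $\rC^\circ_{\bG}(t)\leqslant\bL$, then $\chi(g)={}^*R_{\bL}^{\bG}(\chi)(g)$ for every class function $\chi$ on $G$. Indeed, the character formula computes the right side by Lusztig restriction from $\rC^\circ_{\bG}(t)$ to $\rC^\circ_{\bL}(t)$, and these groups are equal \cite[Prop.~12.2, Cor.~12.5]{DM91}.
\item If $\chi\in\cE(G,s)$, then each constituent of ${}^*R_{\bL}^{\bG}(\chi)$ lies in some $\cE(L,s')$ with $s'$ conjugate to $s$ in $G^\star$. This is adjoint to \cite[Thm.~11.10]{Bon06}.
\item If $\rC_{\bG^\star}(s)\leqslant\bL^\star$, then $\epsilon R_{\bL}^{\bG}$ gives a bijection $\cE(L,s)\to\cE(G,s)$, for a sign $\epsilon$ depending only on $\bG$ and $\bL$ \cite[Thm.~13.25]{DM91}.
\item If semisimple elements $s,s'\in L^\star$ are conjugate under $\rN_{G^\star}(\bL^\star)$, then $\cE(L,s)$ and $\cE(L,s')$ are conjugate under $\rN_G(\bL)$. Indeed, duality of Weyl groups identifies $\rN_G(\bL)/L$ with $\rN_{G^\star}(\bL^\star)/L^\star$, corresponding elements induce dual automorphisms, and dual automorphisms act compatibly on series \cite[Prop.~7.2]{Tay18}.
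\end{enumerate}
Only (L1) and (L2) are used in this section.
\end{pa}

\begin{pa}\label{pa:levi}
For a semisimple $t\in G$, let $V_0=\Ker(t^2-1)$ and $V_1=V_0^\perp$, and put
\[
\bL(t)=\rC_{\bI(V_1)}(t)\times\bI(V_0)^\circ.
\]
The first factor is a product of general linear groups, one for each pair $\{\xi,\xi^{-1}\}$ of eigenvalues of $t$ other than $\pm1$. So $\bL(t)$ is an $F$-stable Levi subgroup containing $\rC_{\bG}(t)$. If $k$ is coprime to the order of $t$, then $\bL(t^k)=\bL(t)$.
\end{pa}

The next statement is the main step.

\begin{prop}\label{prop:key}
If $s^2=1$, then every $\chi\in\cE(G,s)$ is fixed by $\gal_{p'}$.
\end{prop}

\begin{proof}
Let $\sigma\in\gal_{p'}$ and $k=k_\sigma$, which is odd. Take $g=tu\in G$ and put $\bL=\bL(t)$. Let $z$ act as $t^{(k-1)/2}$ on $V_1$ and trivially on $V_0$. Then $z\in\rZ(\bL)^F$ and $g^k=t^ku=z^2g$.

Let $\lambda$ be an irreducible constituent of ${}^*R_{\bL}^{\bG}(\chi)$. By (L2) it occurs in some $R_{\bT}^{\bL}(\theta)$ with $\theta^2=1$. The central element $z$ acts on every constituent of $R_{\bT}^{\bL}(\theta)$ by the scalar $\theta(z)$, so $\lambda(z^2g)=\lambda(g)$. Applying (L1) to both $g^k$ and $g$, we get
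\[
\chi^\sigma(g)=\chi(g^k)={}^*R_{\bL}^{\bG}(\chi)(z^2g)={}^*R_{\bL}^{\bG}(\chi)(g)=\chi(g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i) and (ii)]
Here $\delta_\sigma=1$ for all $\sigma$, so $\chi$ is fixed by $\gal_p$ by Corollary~\ref{cor:chars}(i). It is fixed by $\gal_{p'}$ by Proposition~\ref{prop:key}. Hence $\Q(\chi)=\Q$, and $\chi^{F_p}=\chi^{\sigma_0}=\chi$ by Corollary~\ref{cor:chars}(ii).
\end{proof}

\section{Reduction to the Quasi-Isolated Case}\label{sec:red}

We now show that, whatever the series, $\gal_{p'}$ never exchanges two characters in a $\delta$-orbit.

\begin{prop}\label{prop:red}
Let $\chi\in\Irr(G)$ and $\sigma\in\gal_{p'}$. If $\chi^\sigma=\chi^\delta$, then $\chi^\delta=\chi$.
\end{prop}

\begin{proof}
We may assume $\dim(V)$ is even. Let $\chi\in\cE(G,s)$, let $\bL^\star=\bL(s)\leqslant\bG^\star$ be as in \ref{pa:levi}, and let $\bL\leqslant\bG$ be dual to $\bL^\star$. By (L3) we have $\chi=\epsilon R_{\bL}^{\bG}(\lambda)$ with $\lambda\in\cE(L,s)$.

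Let $U\subseteq V$ be the fixed space of $\rZ^\circ(\bL)$, which is non-degenerate of even dimension. Then $\bL=\bL_1\times\bG_0$, where $\bG_0=\bI(U)^\circ$ and $\bL_1$ is a product of general linear groups acting on $U^\perp$. Write $\lambda=\lambda_1\boxtimes\lambda_0$ accordingly. The dual factor $\bG_0^\star$ of $\bL^\star$ is the classical group on the fixed space of $\rZ^\circ(\bL^\star)$, and that space lies in $\Ker(s^2-1)$. So $\lambda_0\in\cE(G_0,s_0)$ with $s_0^2=1$, and $\lambda_0^\sigma=\lambda_0$ by Proposition~\ref{prop:key}.

The connected group $\rZ(\bL_1)\times\bG_0$ contains $-1$, so we may choose the element $x$ of \ref{pa:delta} inside it. Then $\lambda^\delta=\lambda_1\boxtimes\lambda_0^{\delta_0}$, where $\delta_0$ is the diagonal automorphism of $G_0$.

Put $k=k_\sigma$. Since $\chi^\sigma=\chi^\delta\in\cE(G,s)$, some element of $G^\star$ conjugates $s^k$ to $s$. It normalises $\bL(s^k)=\bL(s)=\bL^\star$. By (L4) there is $w\in\rN_G(\bL)$ with $\lambda^{\sigma w}\in\cE(L,s)$. Now
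\[
\epsilon R_{\bL}^{\bG}(\lambda^{\sigma w})=\chi^\sigma=\chi^\delta=\epsilon R_{\bL}^{\bG}(\lambda^\delta),
\]
so $\lambda^{\sigma w}=\lambda^\delta$ by (L3). The element $w$ preserves $U$, and hence both factors of $\bL$. Comparing second factors gives $\lambda_0^w=\lambda_0^{\delta_0}$, where $w$ acts on $U^F$ as an isometry. By Corollary~\ref{cor:chars}(iii) for $G_0$, the character $\lambda_0$ is fixed by $\delta_0$ or by all isometries of $U^F$. Either way $\lambda_0^{\delta_0}=\lambda_0$. Thus $\lambda^\delta=\lambda$ and $\chi^\delta=\chi$.
\end{proof}

\begin{thm}\label{thm:galois}
Let $\chi\in\Irr(G)$ and $\sigma\in\gal$. If $\chi^\sigma\in\{\chi,\chi^\delta\}$, then $\chi^\sigma=\chi^{\delta_\sigma}$.
\end{thm}

\begin{proof}
Write $\sigma=\sigma'\sigma''$ with $\sigma'\in\gal_{p'}$ and $\sigma''\in\gal_p$. Corollary~\ref{cor:chars}(i) gives $\chi^\sigma=(\chi^{\sigma'})^{\delta_\sigma}$. Hence $\chi^{\sigma'}\in\{\chi,\chi^\delta\}$, and so $\chi^{\sigma'}=\chi$ by Proposition~\ref{prop:red}.
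\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(ii)]
The statement is clear if $\chi^\delta=\chi$. Otherwise we must show that $\chi^\tau\neq\chi^\delta$ for all $\tau\in\Gamma(\bG,F)$. By Corollary~\ref{cor:chars} we have $\chi^\gamma=\chi$, and so $\chi^\tau=\chi^\sigma$ for some power $\sigma$ of $\sigma_0$. Now apply Proposition~\ref{prop:red}.
\end{proof}

\section{Labels and Character Fields}\label{sec:labels}

\begin{pa}\label{pa:centraliser}
Let $V^\star$ be the natural module of $\bG^\star$ and $\bI^\star$ its isometry group. In the even-dimensional orthogonal case we take $\bG^\star=\bG$ and $\gamma^\star=\gamma$. Fix a semisimple $s\in G^\star$, with $(\pm1)$-eigenspaces $V^\star_\pm$. Then
\[
\rC_{\bI^\star}(s)=\bH_1\times\bI(V^\star_+)\times\bI(V^\star_-)\qquad\text{and}\qquad\bH:=\rC^\circ_{\bG^\star}(s)=\bH_1\times\bH_+\times\bH_-,
\]
where $\bH_1$ is a product of general linear groups and $\bH_\pm=\bI(V^\star_\pm)^\circ$. Put $A=\rC_{G^\star}(s)/H$. If $\bG^\star$ is orthogonal and both $V^\star_\pm$ are non-zero, then $A$ has order $2$ and is generated by an element of determinant $-1$ on each of $V^\star_\pm$. Otherwise $A$ is trivial.
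\end{pa}

\begin{thm}[{Lusztig, \cite[Prop.~5.1]{Lus88}}]\label{thm:jordan}
There is a surjection $\chi\mapsto\cO_\chi$ from $\cE(G,s)$ to the set of $A$-orbits on $\cE(H,1)$, whose fibres are the sets $\{\chi,\chi^\delta\}$. The fibre over the orbit of $\psi$ has $|A_\psi|$ elements. For each $F$-stable maximal torus $\bT^\star\leqslant\bH$ we have
\begin{equation}\label{eq:mult}
\big\langle\chi,R^{\bG}_{\bT^\star}(s)\big\rangle=\epsilon_{\bG}\epsilon_{\bH}\sum_{\psi\in\cO_\chi}\big\langle\psi,R^{\bH}_{\bT^\star}(1)\big\rangle,\tag{$*$}
\end{equation}
where $\epsilon_{\bG}$ and $\epsilon_{\bH}$ are $-1$ raised to the respective $\FF_q$-ranks.
\end{thm}

\begin{pa}\label{pa:unipotent}
The labels of $\chi$ are the pairs $(s,\psi)$ with $\chi\in\cE(G,s)$ and $\psi\in\cO_\chi$. From \ref{pa:centraliser} and the size of the fibres we read off that
\begin{equation}\label{eq:moved}
\chi^\delta\neq\chi\iff\text{$\bG^\star$ is orthogonal, both $V^\star_\pm\neq0$, and neither $\psi_\pm$ is degenerate.}\tag{$**$}
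\end{equation}
Write $f^\sharp$ for the orthogonal projection of a class function $f$ onto the span of the Deligne--Lusztig characters. We use two standard facts about unipotent characters.
\begin{enumerate}[label={\normalfont(U\arabic*)}]
\item As $\bH$ is a product of general linear and classical groups, the map $\psi\mapsto\psi^\sharp$ is injective on $\cE(H,1)$; see \cite[Prop.~6.3]{DM90} or \cite[Thm.~15.8]{CE04}.
\item If $\psi_\pm$ is degenerate, then $\psi_\pm^\sharp=\psi_\pm$. Such characters occur only in split even-dimensional orthogonal groups, their symbols have two equal rows, and each forms a family by itself; see \cite[\S\S4.4--4.5]{GM20}.
\end{enumerate}
\end{pa}

\begin{lem}\label{lem:labels}
The orbit $\cO_\chi$ is the only $A$-orbit satisfying \eqref{eq:mult}. If $\chi$ has label $(s,\psi)$, then:
\begin{enumerate}
\item the labels of $\chi$ are exactly the $G^\star$-conjugates of $(s,\psi)$,
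\item $\chi^\sigma$ has label $(s^{k_\sigma},\psi)$ for all $\sigma\in\gal$,
\item if $\bG=\SO(V)$ with $\dim(V)$ even, then $\chi^\gamma$ has label $(s^y,\psi^y)$ for all $y\in I^\star\setminus G^\star$.
\end{enumerate}
\end{lem}

\begin{proof}
Say that two unipotent characters of $H$ have the same \emph{shape} if, for each sign, their factors on $H_\pm$ are equal or are both non-degenerate. Distinct members of an $A$-orbit have distinct shapes. The projection $\sharp$ for $H$ is the tensor product of those for its three factors. On $H_\pm$ it fixes each degenerate character by (U2), so, being self-adjoint, it preserves the span of the other unipotent characters. Hence $\sharp$ preserves the span of the characters of each shape.

Suppose that orbits $\cO$ and $\cO'$ both satisfy \eqref{eq:mult}, so their sums have the same image under $\sharp$. Take $\psi\in\cO$ and compare the components of the shape of $\psi$. As $\psi^\sharp\neq0$, we get $\psi^\sharp=\psi'^\sharp$ for some $\psi'\in\cO'$. By (U1) we have $\psi=\psi'$, so $\cO=\cO'$.

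Parts (i)--(iii) now follow by transporting \eqref{eq:mult}. The character $R^{\bG}_{\bT^\star}(s)$ depends only on the $G^\star$-class of $(\bT^\star,s)$. It is sent by $\sigma$ to $R^{\bG}_{\bT^\star}(s^{k_\sigma})$ and by $\gamma$ to $R^{\bG}_{\gamma^\star(\bT^\star)}(\gamma^\star(s))$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:B} and \ref{thm:C}]
By Theorem~\ref{thm:jordan} and Lemma~\ref{lem:labels}, the stabiliser in $\gal$ of the set $\{\chi,\chi^\delta\}$ is $\gal_{s,\psi}$. So by Theorem~\ref{thm:galois} the stabiliser of $\chi$ is
\[
\{\sigma\in\gal_{s,\psi}\mid\chi^{\delta_\sigma}=\chi\}.
\]
By \ref{pa:delta} this is all of $\gal_{s,\psi}$, unless $\bG=\Sp(V)$, $q$ is not a square, and $\chi^\delta\neq\chi$. In that case it is the subgroup fixing $\sqrt{\omega p}$, and $\sqrt{\omega p}\notin\Q(\zeta_d)$ because $p\nmid d$.

If $\bG=\Sp(V)$, then $\bG^\star$ is orthogonal and $V^\star_+$ has odd dimension, so $\psi_+$ is not degenerate. Thus \eqref{eq:moved} says that $\chi^\delta\neq\chi$ exactly when $V^\star_-\neq0$ and $\psi_-$ is not degenerate. This proves Theorem~\ref{thm:C}. Theorem~\ref{thm:B} is the case $d\leqslant2$, in which $\Q_{s,\psi}=\Q$.
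\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(iii)]
The first implication is Corollary~\ref{cor:chars}(iii), and the criterion for $\delta$ is \eqref{eq:moved}. Let $\psi'_\pm$ be the conjugate of $\psi_\pm$ by an isometry of determinant $-1$, so that $\cO_\chi=\{\psi_+\boxtimes\psi_-,\ \psi'_+\boxtimes\psi'_-\}$. By Lemma~\ref{lem:labels}(iii), the character $\chi^\gamma$ has label $(s,\psi'_+\boxtimes\psi_-)$. Hence $\chi^\gamma\in\{\chi,\chi^\delta\}$ if and only if $\psi'_+=\psi_+$ or $\psi'_-=\psi_-$. By Corollary~\ref{cor:chars}(iii), the condition $\chi^\gamma\in\{\chi,\chi^\delta\}$ is equivalent to $\chi^\gamma=\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}(i)]
Put $C=\rC_{G^\star}(s)$. The set $\cE(C,1)$ consists of the irreducible characters of $C$ lying over $\cE(H,1)$. A Jordan decomposition is a bijection $J:\cE(G,s)\to\cE(C,1)$ such that
\[
\big\langle\chi,R^{\bG}_{\bT^\star}(s)\big\rangle=\epsilon_{\bG}\epsilon_{\bH}\big\langle J(\chi),\Ind_H^C R^{\bH}_{\bT^\star}(1)\big\rangle
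\]
for all $\chi$ and $\bT^\star$. As $|A|\leqslant2$, exactly $|A_\psi|$ characters of $C$ lie over a given $\psi$, and each restricts to the sum of the orbit of $\psi$. By Theorem~\ref{thm:jordan} and Lemma~\ref{lem:labels}, Jordan decompositions therefore exist, and they are the bijections for which each $J(\chi)$ lies over $\cO_\chi$.

Let $\psi\in\cO_\chi$. By Lemma~\ref{lem:labels}(iii), both $J(\chi^\gamma)^{\gamma^\star}$ and $J(\chi)$ lie over $\psi$. If $A_\psi=1$ they must be equal. Otherwise $\chi^\delta\neq\chi$, so $\chi^\gamma=\chi$ by Corollary~\ref{cor:chars}(iii). By \eqref{eq:moved} each $\psi_\pm$ is invariant in $\bI(V^\star_\pm)^F$, and so extends to this group. Thus $\psi$ extends to $\rC_{I^\star}(s)$, which contains the reflection inducing $\gamma^\star$. So $\gamma^\star$ fixes one of the two extensions of $\psi$ to $C$, and hence both. In particular it fixes $J(\chi)$.
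\end{proof}

\section{Counterexamples}\label{sec:ex}

These examples show that the changes made to \cite[Thms.~A(iii), B(ii), C]{SFT} are necessary. They use only the standard facts in \ref{pa:lusztig} and Theorem~\ref{thm:jordan}, not the results proved above.

\begin{exmp}\label{ex:five}
Let $G$ be $\Sp_4(q)$ or $\SO_6^+(q)$, and let $s\in G^\star$ be an involution with $H_-=\SO_4^+(q)$. Then $\bH$ has type $\mathrm{A}_1\times\mathrm{A}_1$, and $A$ has order $2$ and exchanges the two components. The unipotent characters of $H$ have degrees $1,q,q,q^2$, and $A$ exchanges the two of degree $q$. By Theorem~\ref{thm:jordan}, and the degree formula that follows from \eqref{eq:mult}, the series $\cE(G,s)$ consists of five characters, of degrees
\[
\tfrac12D,\quad\tfrac12D,\quad qD,\quad\tfrac12q^2D,\quad\tfrac12q^2D.
\]
Here $D=|G^\star:H|_{p'}$ is $q^2+1$ for $\Sp_4(q)$ and $(q^2+1)(q^2+q+1)$ for $\SO_6^+(q)$. When $q=3$ the degrees are $5,5,30,45,45$ and $65,65,390,585,585$ respectively.

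The series is stable under $\gal$, $\gamma$ and $\delta$, so all of these fix its unique member $\chi$ of degree $qD$. For $\Sp_4(q)$ with $q$ not a square, we have $s\neq1$ and $\Q(\chi)=\Q$, contrary to \cite[Thm.~B(ii)]{SFT}. For $\SO_6^+(q)$ we have $\chi^\gamma=\chi$, although $\Inn(\bG,F)_\chi$ contains the non-inner automorphism $\delta$, contrary to \cite[Thm.~A(iii)]{SFT}.
\end{exmp}

\begin{exmp}\label{ex:root5}
Let $q\equiv1\pmod5$, let $G$ be $\Sp_8(q)$ or $\SO_9(q)$, and let $L=\GL_2(q)\times\GL_2(q)$ be a split Levi subgroup. Let $\alpha$ be a linear character of $\GL_2(q)$ of order $5$, and $\St$ the Steinberg character. Then $\lambda=\alpha\boxtimes\alpha^2\St$ lies in $\cE(L,s)$, where $s$ has order $5$ and each primitive fifth root of unity is an eigenvalue of $s$ with multiplicity two. We have $\rC_{\bG^\star}(s)=\bL^\star$, so $\chi=R_{\bL}^{\bG}(\lambda)$ is irreducible by (L3). Since $s$ is $G^\star$-conjugate to all its non-trivial powers, $\Q_s=\Q$. So \cite[Thm.~C]{SFT} asserts, for both groups, that $\chi$ is rational-valued.

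However, let $\sigma\in\gal$ square the fifth roots of unity, so that $\lambda^\sigma=\alpha^2\boxtimes\alpha^{-1}\St$. The group $\rN_G(\bL)$ exchanges the two factors of $L$ and induces the inverse transpose on either. Hence $\lambda^\sigma$ is conjugate to $\alpha\St\boxtimes\alpha^2$, a member of $\cE(L,s)$ other than $\lambda$. By (L3) we get $\chi^\sigma\neq\chi$. On the other hand $\lambda^{\sigma^2}$ is conjugate to $\lambda$, so $\Q(\chi)=\Q(\sqrt5)$.
\end{exmp}

\end{document}
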